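# Provably convergent Z4c evolutions on vertex-centered oct-trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical relativity increasingly relies on high-order finite differences on oct-tree meshes whose levels are coupled by interpolation. The convergence of such schemes has so far been supported by numerical tests. We present a variant of the `GR-Athena++` scheme and prove that it is stable and convergent for the full nonlinear Z4c system in three dimensions. The result holds in the method-of-lines setting, for any smooth periodic solution on which the puncture gauge is non-resonant. Stencils of any order $2q\ge4$ give convergence at order $2q-1$. The refined regions may have arbitrary faces, edges and corners, and the constants are uniform in the number of levels, which may grow with the resolution. The one essential change to the scheme is that Kreiss–Oliger dissipation is averaged over strides near the refinement interfaces. The proof rests on an explicit local energy for Z4c that contains at least two more derivatives than the usual candidates.

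## 1. Introduction

Gravitational-wave astronomy depends on numerical solutions of the Einstein equations. These involve widely separated scales and are usually computed with mesh refinement. The nested patches of Berger & Oliger (1984) are the traditional choice. Block-based oct-trees scale better on large machines, and are used in `Dendro-GR` (Fernando et al. 2019), `GR-Athena++` (Daszuta et al. 2021, hereafter D21) and `AthenaK` (Zhu et al. 2024).

D21 discretize the Z4c system (Bernuzzi & Hilditch 2010) on a vertex-centered oct-tree. Ghost nodes are filled by copying from finer blocks and by Lagrange interpolation from coarser ones, and Kreiss–Oliger (KO) dissipation is added (Kreiss & Oliger 1973). They observe convergence at fourth order and, less cleanly, at sixth order. Evidence of the same kind supports later codes (Zhu et al. 2024; Musolino et al. 2026).

The theory covers much less. For second order in space systems it concentrates on constant coefficients and uniform grids (Calabrese et al. 2006; Chirvasa & Husa 2010). The closest result for Z4c is that of Cao & Hilditch (2012), who prove stability of a specially designed discretization of the linearized equations in that setting. They leave variable coefficients open. They also find that, within a large natural class, the puncture gauge admits no conserved positive energy on which a summation-by-parts argument could be based.

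Interpolating interfaces have been analyzed mainly in one dimension (Ciment 1971; Berger 1985), and high-order versions can have unstable modes (Lehner et al. 2006). Multidimensional proofs are available when interpolation is replaced by summation-by-parts couplings (Mattsson & Carpenter 2010; Nissen et al. 2015; Kozdon & Wilcox 2016; Wang & Petersson 2019), but these require the kind of energy that Z4c lacks. We know of no published convergence theorem for Z4c on a refined mesh, even for the linearized equations.

In this work we prove such a theorem for the nonlinear equations while keeping the interpolating interfaces. There are three ingredients.

1. Z4c with the puncture gauge does have a local positive energy once $q\ge2$ further derivatives are allowed.
2. When the estimate is made in $H^q$ and the dissipation has order $2q$, every consistent interface error is controlled by the dissipative term. No summation-by-parts property is needed.
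3. The dissipation must itself have the right sign across an interface. This is achieved by averaging the KO operator over strides.

The use of dissipation to dominate truncation errors goes back, on uniform grids, to Kreiss (1964). Our reconstruction is the interpolating wavelet expansion of Deslauriers & Dubuc (1989) and Donoho (1992), which Holmström (1999) applied to hyperbolic equations.

The mesh and the discrete operators are described in §2. In §3 we construct the energy and state the main theorem. The estimates on the refined mesh are derived in §4 and combined in §5. In §6 we summarize and state what is not covered.

## 2. Method

### 2.1 Tree structure

We work on the unit torus $\mathbb T^3$ and measure distances in the maximum norm. Level $\ell\in\{0,\dots,L\}$ has spacing $h_\ell=2^{-\ell}h_0$ and lattice $\mathbb L_\ell=h_\ell\mathbb Z^3$. Let $\Omega_\ell$ be the closed union of the leaf blocks of level $\ell$, and let $h(x)$ be the spacing of the finest block containing $x$. We call the tree *$N$-graded* if

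$$
Nh_0\le1,\qquad \operatorname{dist}(\Omega_j,\Omega_k)\ge Nh_\ell\quad\text{whenever } j<\ell<k. \tag{1}
$$

A tree with $N_B$ cells per block edge that obeys the 2:1 rule across faces, edges and corners is $N_B$-graded. Indeed, every level-$\ell$ position adjacent to a refined level-$\ell$ block is covered by leaves of level at least $\ell$.

We put $\rho(x)=Nh(x)\le1$. At distances less than $\rho(x)/2$ from $x$, the spacing differs from $h(x)$ by at most a factor of two.

### 2.2 Vertex-centered discretization

The nodes are $\mathcal X=\bigcup_\ell(\mathbb L_\ell\cap\Omega_\ell)$, and $I$ denotes sampling at the nodes. A node shared by two levels carries a single value, which is updated by the finer block.

Fix an integer $q\ge2$. We allow any approximations $D^\kappa$ of $\partial^\kappa$, $|\kappa|\in\{1,2\}$, with the following property, for a fixed constant $K_D$.

**(D)** At each node $x$, $D^\kappa u(x)$ is a linear combination of nodal values within distance $K_Dh(x)$. The absolute values of the weights sum to at most $K_Dh(x)^{-|\kappa|}$, and the formula is exact for polynomials of degree $2q$.

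The centered and lopsided stencils of order $2q$ in D21 satisfy (D) when ghost nodes are filled by copying and by Lagrange prolongation of degree at least $2q$. Different formulas may be used in different terms. In the advection terms the choice may depend on the sign of the shift.

### 2.3 Prolongation and reconstruction

Let $\varphi$ be the fundamental function of the $2n$-point Deslauriers–Dubuc scheme. We use the following facts (Deslauriers & Dubuc 1989; Daubechies 1992; Donoho 1992):

- $\varphi$ is refinable, is supported in $[1-2n,2n-1]$, and satisfies $\varphi(k)=\delta_{k0}$ at the integers.
- Interpolation by its translates reproduces polynomials of degree $2n-1$.
- For each $r$, $\varphi\in C^r$ if $n$ is large enough.

Fix $n\ge q+1$ with $\varphi\in C^{2q+2}$. The tensor products of $\varphi$ on $\mathbb L_\ell$ span nested spaces $\mathcal V_\ell\subset\mathcal V_{\ell+1}$.

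Given nodal values $u$, let $u^{(0)}\in\mathcal V_0$ interpolate $u$ on $\mathbb L_0$. Let $u^{(\ell+1)}\in\mathcal V_{\ell+1}$ equal $u$ on $\mathbb L_{\ell+1}\cap\mathcal X$, and equal $u^{(\ell)}$ at the other points of $\mathbb L_{\ell+1}$. The reconstruction is $Ru:=u^{(L)}$, and $IRu=u$.

The lattice values of $u^{(\ell+1)}-u^{(\ell)}$ vanish outside the blocks of level greater than $\ell$. Hence $Ru=u^{(\ell)}$ at distances greater than $nh_\ell$ from those blocks. For large $N$, (1) then shows that $Ru=u^{(\ell+1)}$ near any $x\in\Omega_\ell$. There $Ru$ depends boundedly on the nodal values within $7nh_\ell$, and $RI$ locally reproduces polynomials of degree $2q+1$.

Write $\langle f\rangle(x)$ for the root mean square of $f$ over a cube of side $Ch(x)$ centered at $x$. The cube may be larger on the right of an inequality than on the left. In the next lemma the constants implied by $\lesssim$ depend only on $q$, $n$ and $K_D$.

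**Lemma 1.** *For $N$ sufficiently large:*

(a) $|\nabla^jRu(x)|\lesssim h^{-j}\max|u|$ *for* $j\le 2q+2$, *the maximum being over nodes within $Ch(x)$ of $x$.*

(b) $\langle\nabla^j(RI-1)f\rangle\lesssim h^{m-j}\langle\nabla^mf\rangle$ *for* $0\le j\le m$ *and* $2\le m\le2q+2$.

(c) $|D^\kappa If-\partial^\kappa f|\lesssim h^{m-|\kappa|}\langle\nabla^mf\rangle$ *at the nodes, for* $|\kappa|+2\le m\le2q+1$.

(d) $|\nabla^kRu|\lesssim h^{j-k}\langle\nabla^jRu\rangle$ *for* $0\le j\le k\le2q+2$.

*Proof.* Part (a) is the locality just described. Parts (b) and (c) follow from polynomial exactness, the embedding $H^2\subset C^0$ and the Bramble–Hilbert lemma (Brenner & Scott 2008). For (d), $Ru$ lies locally, after scaling, in a fixed finite-dimensional space. On that space the left side vanishes whenever the right side does. ∎

### 2.4 Dissipation

We cover the torus by overlapping zones $z$. There is one *bulk* zone for each level $\ell$, with $h_z=h_\ell$. There is one *layer* zone for each interface $\Gamma_\ell=\Omega_\ell\cap\Omega_{\ell+1}$, with $h_z=h_{\ell+1}$.

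Choose smooth $\vartheta_\ell$ equal to $\pi/2$ within $Nh_\ell/16$ of $\Gamma_\ell$ and zero beyond $Nh_\ell/8$, with $|\nabla^j\vartheta_\ell|\le C_j(Nh_\ell)^{-j}$. By (1) their supports are disjoint. Take $\zeta_z=\sin\vartheta_\ell$ in the layers and $\zeta_z=\mathbf 1_{\Omega_\ell}\cos(\vartheta_{\ell-1}+\vartheta_\ell)$ in the bulk. These functions are smooth, and

$$
\sum_z\zeta_z^2=1,\qquad |\nabla^j\zeta_z|\le C_j(Nh_z)^{-j}.
$$

Let $B_z$ be the set of points within $Nh_z/32$ of $\operatorname{supp}\zeta_z$. The $B_z$ have bounded overlap. On $B_z$ we have $h\in\{h_z,2h_z\}$, and for large $N$ every $Ru$ agrees there with an element of the space $\mathcal V_\ell$ of spacing $h_z$.

Put $\delta_yf=f(\cdot+y)-f$. Fix a smooth, even probability density $\omega$ supported in the unit ball, and a width $M\ge1$. In a bulk zone let $\nu_z$ consist of unit masses at the three points $h_ze_i$. In a layer let $\nu_z$ have density $(Mh_z)^{-3}\omega(y/Mh_z)$. Define

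$$
\mathcal QW=\sigma\sum_z\frac{\zeta_z^2}{h_z}\int(\delta_{-y}\delta_y)^qW\,d\nu_z(y),\qquad Q=I\mathcal QR. \tag{2}
$$

Outside the layers, $Q$ is the usual KO operator of order $2q$. In a layer, the binomial theorem gives

$$
\int(\delta_{-y}\delta_y)^qW\,d\nu_z=\binom{2q}{q}W+\mathcal G_zW, \tag{3}
$$

where $\mathcal G_z$ is convolution with a fixed $C_c^\infty$ kernel rescaled to width $Mh_z$. At the nodes, (3) is a finite convolution of the data prolonged to $\mathbb L_{\ell+1}$. The operator $Q$ is explicit, acts on each component separately, and does not involve the field equations.

## 3. Z4c system

### 3.1 Overview and gauge choice

We take the vacuum Z4c equations of D21, §3.1, with any constant damping parameters. The gauge is

$$
\partial_t\alpha=-2\alpha\hat K+\beta^i\partial_i\alpha,\qquad
\partial_t\beta^i=\mu\tilde\Gamma^i-\eta\beta^i+\beta^j\partial_j\beta^i,
$$

with constant $\mu>0$. D21 use $\mu=1$.

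Instead of projecting onto the algebraic constraints, we solve them for $\tilde\gamma_{zz}$ and $\tilde A_{zz}$ (compare Yo et al. 2002). With these two components omitted, let

$$
u_1=(\alpha,\beta^i,\chi,\tilde\gamma_{ij}),\qquad u_2=(\hat K,\Theta,\tilde\Gamma^i,\tilde A_{ij}).
$$

The system $\partial_tu=F(u)$ then has the form

$$
\begin{aligned}
\partial_tu_1&=B_1(u_1)(\partial u_1,u_2)+C_1(u_1),\\
\partial_tu_2&=B_2(u_1)(\partial^2u_1,\partial u_2)+C_2(u_1,\partial u_1,u_2).
\end{aligned} \tag{4}
$$

Here $B_1(u_1)$ and $B_2(u_1)$ are linear maps, and all coefficients are smooth. The principal part is

$$
\mathcal L[u_1]W=\big(B_1(u_1)(\partial W_1,W_2),\ B_2(u_1)(\partial^2W_1,\partial W_2)\big).
$$

We write $JW=(W_1,\partial W_1,W_2)$.

The squared speeds of light, lapse and longitudinal shift are

$$
c_1^2=\alpha^2\chi,\qquad c_L^2=2\alpha\chi,\qquad c_S^2=4\mu/3.
$$

Let $\mathcal U$ be the set of $u_1$ with $\alpha,\chi>0$, $\tilde\gamma_{ij}$ positive definite, and

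$$
c_S\ne c_1,\qquad c_S\ne c_L. \tag{5}
$$

The excluded cases are those in which the system is only weakly hyperbolic (Cao & Hilditch 2012). For $\mu=1$, (5) reads $\alpha^2\chi\neq4/3$ and $\alpha\chi\ne2/3$. For $\mu=2$, (5) holds whenever $\alpha,\chi\le1$.

### 3.2 A local energy

**Lemma 2.** *Let $\mathcal K\subset\mathcal U$ be compact. There are smooth matrices $S_{\kappa\lambda}(u_1)=S_{\lambda\kappa}(u_1)^T$, $|\kappa|=|\lambda|=q$, acting on triples $V=(V_0,V_1,V_2)$, with the following properties.*

(i) $\sum S_{\kappa\lambda}\xi^{\kappa+\lambda}\ge c|\xi|^{2q}$ *on $\mathcal K$, for some $c>0$.*

(ii) *The density $\sum S_{\kappa\lambda}\partial^\kappa V\cdot\partial^\lambda V$ is $|\nabla^qV_0|^2$ plus a form in $(V_1,V_2)$ alone. For constant $u_1$ and $V=JW$, the integral of the latter form is conserved by $\partial_tW=\mathcal L[u_1]W$.*

*Proof.* Freeze $u_1$, use a $\tilde\gamma$-orthonormal frame, and put $\partial_0=\partial_t-\beta^i\partial_i$. Write $W_1=(a,b_i,\psi,g_{ij})$ and $W_2=(k,\theta,G_i,A_{ij})$, where $g$ and $A$ are completed to trace-free tensors. The principal part is

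$$
\begin{aligned}
\partial_0a&=-2\alpha k, &\partial_0k&=-\chi\Delta a,\\
\partial_0b_i&=\mu G_i, &\partial_0G_i&=\Delta b_i+\tfrac13\partial_i\partial_jb_j-\tfrac23\alpha\partial_i(2k+\theta),\\
\partial_0\psi&=\tfrac23\chi[\alpha(k+2\theta)-\partial_jb_j], &\partial_0\theta&=\alpha\Delta\psi+\tfrac12\alpha\chi\partial_jG_j,\\
\partial_0g_{ij}&=-2\alpha A_{ij}+2[\partial_{(i}b_{j)}]^{\rm tf},\quad
&\partial_0A_{ij}&=[-\chi\partial_i\partial_ja+\tfrac12\alpha\partial_i\partial_j\psi+\alpha\chi\partial_{(i}G_{j)}]^{\rm tf}-\tfrac12\alpha\chi\Delta g_{ij}.
\end{aligned}
$$

Set $Z_i=G_i-\partial_jg_{ij}$. Substitution gives

$$
\partial_0Z_i=2\alpha\partial_jA_{ij}-\tfrac23\alpha\partial_i(2k+\theta),\qquad
(\partial_0^2-c_S^2\Delta)\partial_jb_j=-\alpha c_S^2\Delta(k+\tfrac12\theta).
$$

Using (5), define

$$
d=\partial_jb_j+\frac{\alpha c_S^2}{c_L^2-c_S^2}\,k+\frac{\alpha c_S^2}{2(c_1^2-c_S^2)}\,\theta .
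$$

Each of the following quantities $w$ then satisfies $\partial_0^2w=c_w^2\Delta w$. Here $g^{TT}$ is the transverse trace-free part of $g$ in Fourier space.

| $w$ | $a,\ k$ | $\theta$ | $\operatorname{curl}b$ | $d$ | $Z$ | $g^{TT}$ |
|---|---|---|---|---|---|---|
| $c_w^2$ | $c_L^2$ | $c_1^2$ | $\mu$ | $c_S^2$ | $c_1^2$ | $c_1^2$ |

For a mode with wave vector $\xi\neq0$, the quantity $e(w)=|\partial_0w|^2+c_w^2|\xi|^2|w|^2$ is therefore conserved. We regard it as a Hermitian form in $\hat W$ by eliminating $\partial_0$ with the equations. Consider

$$
\mathcal S=|\xi|^{2q}\big[e(a)+e(g^{TT})\big]+|\xi|^{2q-2}\big[e(\theta)+e(\operatorname{curl}b)+e(d)+e(Z)\big]. \tag{6}
$$

The form $\mathcal S$ is positive definite. To see this, suppose $\mathcal S=0$.

- From $e(a)=e(\theta)=0$ we get $a=k=\theta=0$ and $\partial_0k=\partial_0\theta=0$.
- Then $e(d)=e(\operatorname{curl}b)=0$ gives $b=G=0$, and $\partial_0\theta=0$ gives $\psi=0$.
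- Next, $e(Z)=0$ shows that $g$ and $A$ are transverse.
- Finally, $e(g^{TT})=4\alpha^2|A^{TT}|^2+c_1^2|\xi|^2|g^{TT}|^2=0$ gives $g=A=0$.

The form $\mathcal S$ is also polynomial in $\xi$, because $q\ge2$ and every trace-free symmetric $T$ satisfies

$$
|\xi|^4|T^{TT}|^2=|\xi|^4|T|^2-2|\xi|^2|T\xi|^2+\tfrac12|\xi\cdot T\xi|^2 .
$$

Its entries are homogeneous of degree $2q$, plus one for each factor $\hat W_1$. They are tensorial in $\tilde\gamma$ and smooth on $\mathcal U$. Hence $\mathcal S$ is the symbol of a real quadratic form in the $q$-th derivatives of $(V_1,V_2)=(\partial W_1,W_2)$.

The symbol of this form is positive on the subspace $\xi\wedge\hat V_1=0$. By compactness it becomes positive on all $(\hat V_1,\hat V_2)$ when a large multiple of $|\nabla^{q-1}\operatorname{curl}V_1|^2$ is added. This term vanishes for $V=JW$. Adding $|\nabla^qV_0|^2$ completes the construction. ∎

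There is no conflict with Cao & Hilditch (2012), whose candidate energies contain no derivatives of $JW$.

### 3.3 Numerical technique and main theorem

Let $F_h$ be obtained from $F$ by replacing derivatives with formulas that satisfy (D). The scheme is

$$
\frac{du}{dt}=F_h(u)-Qu. \tag{7}
$$

Let $\|\cdot\|_k$ denote the norm of $H^k(\mathbb T^3)$, and put $\|\cdot\|=\|\cdot\|_0$. For an exact solution $\bar u$ define

$$
W=R(u-I\bar u),\qquad V=JW,\qquad X=\|h^{q-1/2}\nabla^{2q}V\|,\qquad \varepsilon=h_0^{q-3/2}/N .
$$

**Theorem 3.** *Fix $q\ge2$, $K_D$ and $\Lambda>0$. Let $\bar u$ be a smooth solution of (4) on $[0,T]\times\mathbb T^3$, with $\bar u_1$ taking values in $\mathcal U$. There are $M_0$ and $\sigma_0$ such that, for each $M\ge M_0$ and $\sigma\ge\sigma_0$, there are $N_0$, $\delta_0>0$ and $C$ with the following property.*

*Take any $N$-graded tree with*

$$
N\ge N_0,\qquad N^{-2q}\le\Lambda h_L, \tag{8}
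$$

*and any data with $\|V(0)\|_q\le\delta_0$. Then the solution of (7) exists on $[0,T]$, and*

$$
\sup_{t\le T}\|V\|_q^2+\int_0^TX^2dt\le C\big(\|V(0)\|_q^2+\varepsilon^2\big), \tag{9}
$$

$$
\sup_{t\le T}\|V\|\le C\Big(\|V(0)\|+h_0^{q-1/2}\big(\|V(0)\|_q+\varepsilon\big)\Big). \tag{10}
$$

*In particular, for $u(0)=I\bar u(0)$,*

$$
\sup_{t\le T}\big(\|Ru_1-\bar u_1\|_1+\|Ru_2-\bar u_2\|\big)\le C\,\frac{h_0^{2q-1}}{Nh_0}. \tag{11}
$$

*None of the constants depends on $h_0$, $N$, $L$ or the shape of the tree.*

The solution $\bar u$ need not be small, have any symmetry, or satisfy the Einstein constraints.

## 4. Estimates on the refined mesh

### 4.1 Preliminaries

Constants implied by $\lesssim$ may now also depend on $\bar u$, but not on the mesh, $M$ or $\sigma$. Further dependence is shown as $C_M$ or $C_{M,\sigma}$.

We take $N$ so large, in terms of $M$, that every stencil issuing from $\operatorname{supp}\zeta_z$ stays inside $B_z$. Write $\langle f\rangle_M$ for the mean over a cube of side $CMh$. By Fubini's theorem, both kinds of mean can be dropped inside $L^2$ norms weighted by powers of $h$.

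Put $U=\bar u+W$, so that $u=IU$. Fix a compact neighborhood $\mathcal K\subset\mathcal U$ of the range of $\bar u_1$. Fix $\delta\le1$ so that $\|V\|_q\le\delta$ implies $U_1\in\mathcal K$. **Throughout §4 we assume $\|V\|_q\le\delta$.**

For $k\le2q$ we have

$$
|\nabla^kV|\lesssim h^{-(k-q+3/2)_+}\|V\|_q,\qquad \|h^{(k-q)_+}\nabla^kV\|\lesssim\|V\|_q . \tag{12}
$$

The first bound is Sobolev's inequality for $k\le q-2$. It follows from Lemma 1(d) and $H^1\subset L^6$ for $k=q-1$, and from Lemma 1(d) for $k\geq q$. The second bound also follows from Lemma 1(d). Since $\partial W_1$ is a component of $V$,

$$
|\nabla^jS(U_1)|\lesssim1\quad(j<q),\qquad |\nabla^qS(U_1)|\lesssim h^{-1/2}. \tag{13}
$$

Define

$$
E(f,f')=\int\sum S_{\kappa\lambda}(U_1)\,\partial^\kappa f\cdot\partial^\lambda f'+K_0\int f\cdot f' .
$$

The coefficients are uniformly Lipschitz. By Lemma 2(i) and Gårding's inequality (Taylor 2011), we can fix $K_0$ so that $\|f\|_q^2\lesssim E(f,f)\lesssim\|f\|_q^2$ for all $f\in H^q$.

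Let $|V|_k=\sum_{j\le k}|\nabla^jV|$. All lower-order terms will be measured by

$$
Y^2=\|V\|_q^2+\sum_{k=q}^{2q-1}\big\|h^{q-1/2}\rho^{k-2q}|V|_k\big\|^2 .
$$

Note that $\|h^{q-1/2}|V|_{2q}\|\lesssim X+Y$.

On a cube $B$ of side $\rho(x)/2$ centered at $x$, the scaled interpolation inequality gives, for $q\le k<2q$ and any $\tau>0$,

$$
\rho^{k-2q}\|V\|_{H^k(B)}\le\tau\|\nabla^{2q}V\|_{L^2(B)}+C_\tau\rho^{-q}\|V\|_{H^q(B)} .
$$

Square this, multiply by $h^{2q-1}/|B|$ and integrate over $x$. Since $h^{2q-1}\rho^{-2q}=N^{-2q}/h$, we obtain, after renaming $\tau$,

$$
Y^2\le\tau X^2+C_\tau\big(1+N^{-2q}/h_L\big)\|V\|_q^2 . \tag{14}
$$

This is the only place where the depth of the tree enters.

### 4.2 Dissipation across interfaces

**Lemma 4.** *There is $c_0>0$, independent of $M$ and $\sigma$, such that for large $N$*

$$
E(\mathcal QV,V)\ge\sigma c_0X^2-\sigma C_M(X+Y)Y .
$$

*Proof.* Fix a zone $z$ and a stride $y\in\operatorname{supp}\nu_z$, so that $|y|\le Mh_z$. In this proof $\zeta=\zeta_z$, $h=h_z$ and $\rho=Nh_z$. Put

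$$
v_k=\rho^{k-2q}\|V\|_{H^k(B_z)},\qquad X_z=\|\nabla^{2q}V\|_{L^2(B_z)},\qquad
Y_z=\sum_{k=q}^{2q-1}v_k+h^{-1/2}\|V\|_{H^q(B_z)} .
$$

Then $v_{2q}\lesssim X_z+Y_z$. Also $\sum_z h_z^{2q-1}X_z^2\lesssim X^2$ and $\sum_z h_z^{2q-1}Y_z^2\lesssim Y^2$. Write $\simeq$ for equality up to terms bounded by $C_Mh^{2q}(X_z+Y_z)Y_z$.

We use $\delta_y^*=\delta_{-y}$, the bound $\|\delta_y^jf\|\lesssim|y|^j\|\nabla^jf\|$ in its local form, and the product rule

$$
\delta_y^q(cf)=\sum_{j=0}^q\binom qj(\delta_y^jc)\,(\delta_y^{q-j}f)(\cdot+jy). \tag{15}
$$

*Step 1: symmetrization.* In $E(\zeta^2\delta_{-y}^q\delta_y^qV,V)$, expand $\partial^\kappa$ by the Leibniz rule, letting $i$ derivatives fall on $\zeta^2$. Move $\delta_{-y}^q$ to the other factor and apply (15) with $c=S\,\partial^i\zeta^2$. By (13), the term with indices $(i,j)$ is at most

$$
C_Mh^{2q}\,v_{2q-i}\big(v_{2q-j}+\mathbf 1_{j=q}\,h^{-1/2}\|V\|_{H^q(B_z)}\big).
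$$

This is $\simeq0$ unless $i=j=0$. The terms containing $K_0$ are also $\simeq0$. Expanding $E(\zeta\delta_y^qV,\zeta\delta_y^qV)$ by the Leibniz rule leaves the same leading term. Therefore

$$
E(\zeta^2\delta_{-y}^q\delta_y^qV,V)\simeq\int\zeta^2\sum S_{\kappa\lambda}\,\delta_y^q\partial^\kappa V\cdot\delta_y^q\partial^\lambda V\simeq E(\zeta\delta_y^qV,\zeta\delta_y^qV).
$$

*Step 2: coercivity.* The last expression is at least $c\|\nabla^q(\zeta\delta_y^qV)\|^2$. Both $\nabla^q(\zeta\delta_y^qV)$ and $\delta_y^q(\zeta\nabla^qV)$ differ from $\zeta\delta_y^q\nabla^qV$ by at most $C_Mh^qY_z$ in $L^2$. Hence

$$
\|\nabla^q(\zeta\delta_y^qV)\|^2\simeq\|\delta_y^q(\zeta\nabla^qV)\|^2 .
$$

*Step 3: passage to lattice differences.* Let $\delta^\kappa=\prod_i\delta_{he_i}^{\kappa_i}$. We claim that

$$
\int|e^{i\xi\cdot y}-1|^{2q}d\nu_z(y)\gtrsim\sum_{|\kappa|=q}\prod_i|e^{ih\xi_i}-1|^{2\kappa_i},
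$$

with a constant independent of $M$. In the bulk this is the inequality of arithmetic and geometric means.

In a layer, the left side is a fixed continuous function of $Mh\xi$. It is positive away from the origin, comparable to $|Mh\xi|^{2q}$ near the origin, and tends to $\binom{2q}q$ at infinity. It is therefore $\gtrsim\min(1,h|\xi|)^{2q}$, which dominates the right side.

By Plancherel's theorem and the product rule,

$$
\int\|\delta_y^q(\zeta\nabla^qV)\|^2d\nu_z\gtrsim\sum_{|\kappa|=q}\|\delta^\kappa(\zeta\nabla^qV)\|^2\simeq\sum_{|\kappa|=q}\|\zeta\,\delta^\kappa\nabla^qV\|^2 .
$$

*Step 4: return to derivatives.* On $B_z$, each component $w$ of $W$ belongs to the interpolation space of spacing $h$. For $k\in\{q,q+1\}$ we claim that, near $\operatorname{supp}\zeta$,

$$
h^q|\nabla^{k+q}w|\lesssim\sum_{|\kappa|=q}\langle\delta^\kappa\nabla^kw\rangle .
$$

After scaling, both sides are seminorms on a fixed finite-dimensional space. It is therefore enough to compare their null spaces.

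If the right side vanishes on a sufficiently large cube, each $\delta^\kappa w$ is a polynomial of degree less than $k$ there. All lattice differences of $w$ of order $k+q$ then vanish on a smaller cube. The lattice values of $w$ on that cube are those of a polynomial of degree less than $k+q$. By polynomial reproduction, $w$ equals this polynomial near the center, and the claim follows.

Multiply the claim by $\zeta$, which varies by $O(1/N)$ over the cube. Squaring and integrating gives

$$
h^{2q}\|\zeta\nabla^{2q}V\|^2\lesssim\sum_{|\kappa|=q}\|\zeta\,\delta^\kappa\nabla^qV\|^2+N^{-2}h^{2q}X_z^2 .
$$

Combine the four steps, multiply by $\sigma/h_z$ and sum over $z$. Since $\sum\zeta_z^2=1$,

$$
E(\mathcal QV,V)\ge\sigma(c-CN^{-2})X^2-\sigma C_M(X+Y)Y .
$$

The lemma follows for large $N$. ∎

### 4.3 The error equation

Let $\mathcal F=F(U)-F(\bar u)$. Subtract the sampled exact equation from (7) and apply $R$. This gives

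$$
\partial_tW=\mathcal F-\mathcal QW+r^{(1)}+r^{(2)}+r^{(3)}+r^{(4)},
$$

where

$$
r^{(1)}=R[F_h(IU)-IF(U)],\qquad r^{(2)}=(RI-1)\mathcal F,
$$

$$
r^{(3)}=-(RI-1)\mathcal QW,\qquad r^{(4)}=-RQI\bar u .
$$

Applying $J$,

$$
\partial_tV=J\mathcal F-\mathcal QV+r,\qquad r=\sum_{j=1}^4Jr^{(j)}+(\mathcal QJ-J\mathcal Q)W. \tag{16}
$$

Let $\Phi$ and $\Phi^i$ stand for members of a fixed finite list of smooth functions of $(x,t,V)$ that vanish at $V=0$. From (4),

$$
J\mathcal F=\mathcal A^i(U_1)\partial_iV+\Phi,\qquad \mathcal F_1=\Phi,\qquad \mathcal F_2=\partial_i\Phi^i+\Phi. \tag{17}
$$

For constant coefficients, $\mathcal A^i\partial_iJW=(0,\partial(\mathcal LW)_1,(\mathcal LW)_2)$. The last identity in (17) holds because $\partial_i[\mathcal A^i(U_1)]$ is itself a smooth function of $(x,t,V)$.

**Lemma 5.** *The residual satisfies*

$$
\|h^{1/2-q}r\|\lesssim\Big(1+\frac\sigma M+\frac{\sigma C_M}N\Big)X+C_{M,\sigma}(Y+\varepsilon).
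$$

*Proof.* We treat the terms in turn.

*Difference formulas.* By (D) and (12), $JU$ and the first differences of $U_1$ are bounded. By Lemma 1(c), the errors in $D^2U_1$ and $DU_2$ are $\lesssim h^{2q-1}\langle|JU|_{2q}\rangle$. The error in $DU_1$ is smaller by a factor $h$, and it is the only one that enters the first equation of (4). Lemma 1(a) now gives

$$
|Jr^{(1)}|\lesssim h^{2q-1}\big(1+\langle|V|_{2q}\rangle\big).
$$

Since $h_0^{q-1/2}\le\varepsilon$, the contribution is $\lesssim X+Y+\varepsilon$.

*Interpolation of the right-hand side.* By Lemma 1(b) and (17), $\|h^{1/2-q}Jr^{(2)}\|$ is bounded by a sum of terms $\|h^{q-1/2}|\Phi|_{2q}\|$. By the chain rule, $|\Phi|_{2q}$ is bounded by $|V|$ and by products

$$
\prod_i|\nabla^{k_i}V|,\qquad k_1\ge k_2\ge\dots\ge1,\qquad \sum_i k_i\le2q .
$$

If $k_i\le q-2$ for every $i\ge2$, the product is $\lesssim|V|_{2q}$.

Otherwise, let $p\ge1$ of the factors with $i\ge2$ have $k_i\ge q-1$. Use (12), in $L^2$ for the first factor and pointwise for the others. The power of $h^{-1}$ incurred is

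$$
(k_1-q)_++\sum_{i=2}^{p+1}\big(k_i-q+\tfrac32\big).
$$

If $k_1\ge q$, this is at most $q-p(q-\frac32)\le\frac32$. If $k_1=q-1$, it equals $p/2$, and $(p+1)(q-1)\le2q$ forces $p\le3$. In both cases the weight $h^{q-1/2}$ absorbs the loss. The contribution of $r^{(2)}$ is thus $\lesssim X+Y$.

*Interpolation of the dissipation.* Put $w_z=\int(\delta_{-y}\delta_y)^qW\,d\nu_z$. By Lemma 1(d), within $Ch$ of a given point each component obeys

$$
|w_z|\le C_Mh^{2q}\langle\nabla^{2q}W\rangle_M .
$$

To evaluate $(RI-1)(\zeta_z^2w_z)$ and its gradient at $x_0$, split $\zeta_z^2$ into $\zeta_z^2(x_0)$ and a remainder.

By Lemma 1(a), the remainder contributes at most $CN^{-1}\max|w_z|$ to the value and $C\rho^{-1}\max|w_z|$ to the gradient. The gradient is needed only for $W_1$, and $|\nabla^{2q}W_1|\le|V|_{2q-1}$. Including the factor $\sigma/h_z$, the remainder terms in $Jr^{(3)}$ are at most

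$$
\sigma C_Mh^{2q-1}\big(N^{-1}\langle|V|_{2q}\rangle_M+\rho^{-1}\langle|V|_{2q-1}\rangle_M\big).
$$

They contribute $\sigma C_M(X/N+Y)$. The term $(\mathcal QJ-J\mathcal Q)W$ consists of $\sigma h_z^{-1}(\nabla\zeta_z^2)$ times the first component of $w_z$, and obeys the same bound.

It remains to estimate $\sigma h_z^{-1}\zeta_z^2\,J(RI-1)w_z$. In a bulk zone this vanishes, because lattice translations preserve $\mathcal V_\ell$ and the mesh is locally uniform.

In a layer, (3) and $RIW=W$ give $(RI-1)w_z=(RI-1)\mathcal G_zW$. Apply Lemma 1(b) with $m=2q+1$, and with $m=2q+2$ for the gradient of the first component. Then put one derivative on the kernel of $\mathcal G_z$. Young's convolution inequality gives

$$
\|J(RI-1)\mathcal G_zW\|_{L^2(\operatorname{supp}\zeta_z)}\lesssim\frac{h_z^{2q+1}}{Mh_z}\|\nabla^{2q}V\|_{L^2(B_z)} .
$$

The contribution is $\lesssim\sigma X/M$.

*Dissipation of the exact solution.* Write

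$$
\mathcal QRI\bar u=\mathcal Q\bar u+\mathcal Q(RI-1)\bar u .
$$

The first term and its gradient are at most $C_{M,\sigma}h^{2q-1}/\rho$. The second term is at most $C_{M,\sigma}h^{2q}$. By Lemma 1(a) and reproduction of constants,

$$
|Jr^{(4)}|\le C_{M,\sigma}h^{2q-1}/\rho .
$$

The contribution is at most $C_{M,\sigma}\|h^{q-3/2}\|/N\le C_{M,\sigma}\varepsilon$. ∎

### 4.4 The continuum terms

**Lemma 6.** *We have $|E(J\mathcal F,V)|\lesssim\|V\|_q^2$ and $\|\partial_tS(U_1)\|_{L^\infty}\le C_{M,\sigma}$.*

*Proof.* The Moser estimates give $\|\Phi\|_q\lesssim\|V\|_q$ (Taylor 2011). Moreover $\nabla\mathcal A^i(U_1)$ is bounded in $H^q$. The embeddings $H^q\subset L^\infty$ and $H^1\subset L^4$ then give

$$
\|[\partial^\kappa,\mathcal A^i]\partial_iV\|\lesssim\|V\|_q\qquad(|\kappa|=q).
$$

The term containing $K_0$ is $\lesssim\|V\|_1^2$. By (17), it remains to bound

$$
\int\sum S_{\kappa\lambda}\,\mathcal A^i\partial_i\partial^\kappa V\cdot\partial^\lambda V .
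$$

Express this in terms of $W$. In each monomial, one factor has one derivative more than $\|V\|_q$ controls. Integration by parts can move any one derivative from that factor to the other. The error is $O(\|V\|_q^2)$, because the coefficients are Lipschitz.

By repeated moves, all monomials with the same pair of fields and the same total multi-index reduce, up to sign, to a single one. If the two fields coincide, that monomial reduces to its own negative, since the total order is odd. If they differ, the resulting coefficient at $x$ is a coefficient of the symbol frozen at $U_1(x)$, and it vanishes by Lemma 2(ii). This proves the first claim.

For the second claim, the first component of $F_h(u)$ is bounded. Also $|Qu_1|\le C_{M,\sigma}\|\nabla Ru_1\|_{L^\infty}\le C_{M,\sigma}$. Now use (7) and Lemma 1(a). ∎

## 5. Convergence

### 5.1 Proof of Theorem 3

*Stability.* The right side of (7) is locally Lipschitz, including when the stencil depends on the sign of the shift. The solution therefore exists at least as long as $\|V\|_q\le\delta$.

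Integrating by parts $q$ times and using (13),

$$
|E(r,V)|\lesssim\|h^{1/2-q}r\|\,(X+Y).
$$

Combining this with (16) and Lemmas 4–6,

$$
\frac12\frac d{dt}E(V,V)\le-\Big[\sigma c_0-C\Big(1+\frac\sigma M+\frac{\sigma C_M}N\Big)\Big]X^2+C_{M,\sigma}(X+Y)(Y+\varepsilon).
$$

Choose $M_0=\sigma_0=\max(1,6C/c_0)$. Given $M$ and $\sigma$, take $N_0\ge6CC_M/c_0$, and large enough for §4. The bracket is then at least $\sigma c_0/2$.

From here on, constants may depend on $M$, $\sigma$ and $\Lambda$. Young's inequality, (14) and (8) give

$$
\frac d{dt}E(V,V)+\frac{\sigma c_0}2X^2\le C\big(E(V,V)+\varepsilon^2\big).
$$

Gronwall's lemma yields (9) on the interval where $\|V\|_q\le\delta$.

Since $h_0\le1/N$, we have $\varepsilon\le N^{1/2-q}$. For small $\delta_0$ and large $N_0$, (9) therefore keeps $\|V\|_q$ below $\delta/2$. By continuity, the interval is all of $[0,T]$.

*Optimal order.* Let $\bar{\mathcal L}=\mathcal L[\bar u_1]$, which has smooth coefficients. Any solution of $\partial_tW=\bar{\mathcal L}W+f$ satisfies

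$$
\|JW(t)\|\le C\Big(\|JW(0)\|+\int_0^t\|Jf\|\,dt'\Big). \tag{18}
$$

To see this, apply $P=(1-\Delta)^{-q/2}$ to the equation. The commutator of $P$ with a smooth function has order $-q-1$, so $\|J[P,\bar{\mathcal L}]W\|_q\le C\|JW\|$. Now estimate $JPW$ in the energy with coefficients $S(\bar u_1)$, as in Lemma 6.

For the numerical error, (16) and (17) give

$$
Jf=\big(\mathcal A^i(U_1)-\mathcal A^i(\bar u_1)\big)\partial_iV+\Phi-\mathcal QV+r .
$$

The first two terms are bounded in $L^2$ by

$$
C\big(\|W_1\|_{L^6}\|\nabla V\|_{L^3}+\|V\|\big)\le C\|V\| .
$$

By (2) and Lemma 5, the last two are bounded by $Ch_0^{q-1/2}(X+Y+\varepsilon)$. Insert these bounds into (18), and use (9), (14) and Gronwall's lemma. This proves (10).

For exact data $V(0)=0$, and $h_0^{q-1/2}\varepsilon=h_0^{2q-2}/N$. Lemma 1(b) bounds the remaining interpolation error $J(RI-1)\bar u$ by $Ch_0^{2q}$. This proves (11). ∎

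### 5.2 Grid configurations

In the usual convergence test the refined regions are held fixed while $h_0$ decreases, so $N$ can be taken proportional to $1/h_0$. The next corollary covers this case, and also allows levels to be added.

**Corollary 7.** *Take $M$ and $\sigma$ as in Theorem 3, use exact initial data, and let $h_0\to0$.*

(a) *If $Nh_0$ is bounded below, the error in (11) is $O(h_0^{2q-1})$, uniformly over all $N$-graded trees with $L\le(2q-1)\log_2(1/h_0)$.*

(b) *If $L$ is fixed and $N=h_0^{-s}$ with $1/(2q)\le s<1$, the layers have width $O(h_0^{1-s})$ and the error is $O(h_0^{2q-2+s})$.*

*Proof.* In (a), $h_L\ge h_0^{2q}\ge(Nh_0)^{2q}N^{-2q}$. In (b), $N^{-2q}\le h_0=2^Lh_L$. In both cases (8) holds with a fixed $\Lambda$. ∎

Away from the interfaces, centered stencils and KO dissipation with $q=\mathcal N_{\rm g}$ fit into $\mathcal N_{\rm g}$ ghost nodes. The proved order is then $2\mathcal N_{\rm g}-1$, compared with the formal order $2\mathcal N_{\rm g}-2$ in D21. With their stencils, $q=\mathcal N_{\rm g}-1$ and the proved order is one below the formal one.

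### 5.3 Regridding

**Corollary 8.** *Suppose the tree is replaced at most $m$ times in $[0,T]$. Suppose all trees satisfy (1) and (8) with the same $h_0$ and $N$, and data are transferred by $u'=I'Ru$, where primes refer to the new tree. Then (11) still holds, with $N_0$ and $C$ depending also on $m$.*

*Proof.* The new error is $W'=R'I'f$, where $f=W+(RI-1)\bar u$. Lemma 1(b) shows that $R'I'$ is uniformly bounded on $H^q$ and $H^{q+1}$. It also gives $\|J(R'I'-1)f\|\le Ch_0^q\|Jf\|_q$. Hence

$$
\|V'\|_q\le C\big(\|V\|_q+h_0^{q+1}\big),\qquad \|V'\|\le\|V\|+Ch_0^q\big(\|V\|_q+h_0^{q+1}\big).
$$

Apply (9) and (10) on each subinterval in turn. ∎

## 6. Summary and conclusion

We have proved that a vertex-centered oct-tree scheme of the type introduced in D21 converges for the nonlinear Z4c system, at arbitrarily high order and uniformly over graded trees satisfying (8). The difference stencils, restriction by copying and Lagrange prolongation enter only through the consistency condition (D).

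Relative to D21, there are three minor conventions. The algebraic constraints are solved rather than projected, shared nodes take the finer block's value, and prolongation has degree at least $2q$. The substantive change is the averaged dissipation (2) near the interfaces.

The energy (6) is independent of the discretization. It shows that the obstruction to a local energy for Z4c in the puncture gauge disappears after two differentiations.

The result has the following limits.

- It concerns the spatial discretization. Time is continuous, and the number of regrids is bounded independently of the resolution.
- The exact solution is smooth and periodic, so punctures and outer boundaries are not covered.
- Condition (5) is required. For $\mu=1$ it fails on the surface $\alpha\chi=2/3$ that surrounds a puncture. The choice $\mu=2$ avoids this when $\alpha,\chi\le1$.
- The thresholds $M_0$, $\sigma_0$ and $N_0$ are not computed. We do not claim that present production parameters meet them, nor that unmodified KO dissipation suffices at the interfaces.

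No simulations were performed, and the cost and accuracy of (2) at practical resolutions remain to be measured.
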